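# Beating the 1/√N optimality gap in average-reward restless bandits without non-degeneracy or local stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** For average-reward restless bandits and weakly coupled MDPs with $N$ arms, known optimality gaps below $1/\sqrt N$ require non-degeneracy and local stability. Local stability fails on an open set of instances. We remove both conditions, assuming instead a generic hyperbolicity condition. For almost every restless bandit, the optimal reward is $R^{\rm LP}-\gamma/\sqrt N+O(1/N)$, where $\gamma$ is the value of a Gaussian control problem. A receding-horizon policy whose data do not depend on $N$ has optimality gap $O(1/N)$. We also determine exactly when $\gamma=0$. The method comes from multiobjective model predictive control: we constrain one strictly dissipative criterion and freely optimize a second.

## 1. The problem and previous results

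There are $N$ identical arms with finite state set $S$, finite action set $A$, kernel $p(\cdot|s,a)$ and reward $r(s,a)$. Given their states and actions, the arms move independently. Let $X_t(s)$ be the fraction of arms in state $s$ at time $t$, and $Y_t(s,a)$ the fraction in state $s$ taking action $a$. At every step we impose one of two standard types of constraint.

* **Restless bandit (RB):** $A=\{0,1\}$ and $\sum_sY_t(s,1)=\alpha\in(0,1)$, with $\alpha N$ an integer.
* **Weakly coupled MDP:** $c_i\cdot Y_t\le\alpha_i$ for finitely many $i$, where $c_i\ge0$, $c_i(s,0)=0$ and $\alpha_i>0$.

Let $R_N^*$ be the supremum over policies of $\liminf_n\frac1n\sum_{t<n}\mathbb E[r\cdot Y_t]$. The *optimality gap* of a policy is its shortfall from $R_N^*$.

Let $\Delta$ be the simplex on $S$, and $\mathcal Y$ the polytope of distributions on $S\times A$ that satisfy the constraints. Define
$$(My)(s)=\sum_ay(s,a),\qquad Py=\sum_{s,a}y(s,a)\,p(\cdot|s,a).$$
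Whittle's relaxation [2] is
$$R^{\rm LP}=\max\{r\cdot y:\ y\in\mathcal Y,\ My=Py\}.$$
Exact dynamic programming needs $\Theta(N^{|S|-1})$ states, so one seeks policies built from data independent of $N$.

An RB is *non-degenerate* if the LP solution uses both actions in some state. It is *locally stable* if, in addition, the linearized mean dynamics $\Phi$ of the associated priority policy has spectral radius below 1. Following Weber and Weiss [3], the best known results are these, under suitable mixing assumptions in the average-reward case.

| Setting | Further conditions | Gap |
|---|---|---|
| Average reward, RB [4] and weakly coupled [5]; see also [6] | none | $O(1/\sqrt N)$ |
| Average reward, RB [8], improving [7] | non-degenerate, locally stable | $e^{-\Omega(N)}$ |
| Average reward, weakly coupled [9] | non-degenerate, locally stable | $O(1/N)$ |
| Fixed finite horizon, RB [10] | unique LP solution | $\tilde O(1/N)$ |

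All these average-reward bounds compare a policy with $R^{\rm LP}$. Hong, Xie, Chen and Wang [8] proved that $R^{\rm LP}-R_N^*=\Omega(1/\sqrt N)$ for a large class of unstable RBs, so that comparison cannot give more. Instability also survives perturbation of the model [6]. Yan, Wang and Ying [10] went beyond the LP benchmark with a Gaussian correction, but only for a fixed horizon. As [9] points out, such guarantees do not directly transfer to average reward.

This leaves the following problem: **in the average-reward setting, can the $1/\sqrt N$ optimality gap be beaten on unstable or degenerate instances?** We show that it can.

## 2. Results

Vector norms are $\ell^1$ unless stated otherwise, so $M$ and $P$ are non-expansive. Constants $C,c>0$ depend only on the instance. They do not depend on $N$, the initial state or the accuracy $\eta$ below. It suffices to prove all upper bounds on errors for large $N$.

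Both models have two elementary properties.

* There is a distribution $\sigma$ on $A$ with full support such that $x\otimes\sigma\in\mathcal Y$ for all $x\in\Delta$. For an RB take $\sigma(1)=\alpha$. Otherwise put almost all the mass on action 0.
* If $y\in\mathcal Y$ and $NMy$ is integral, then $y$ can be *rounded* to $Y\in\mathcal Y$ with $NY$ integral, $MY=My$ and $\|Y-y\|\le C/N$. For an RB, round the active counts while preserving their sum. Otherwise round down the counts of nonzero actions.

### Assumptions

Let $y^*$ solve the LP and put $x^*=My^*$. Let $T$ be the cone generated by $\mathcal Y-y^*$. Thus
$$T=\{v:\ \mathbf 1\cdot v=0,\ Dv\ge0\},$$
where $D$ lists the sign and budget constraints that are tight at $y^*$, an equality counting as two inequalities. The sets $T$ and $\mathcal Y-y^*$ coincide near 0. Put
$$L=T\cap(-T),\qquad Z=MT=\{z:\ \mathbf 1\cdot z=0,\ z(s)\ge0\text{ whenever }x^*(s)=0\}.$$
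Note that $PT\subseteq Z$. We assume the following throughout.

**(A1)** The arm is communicating and aperiodic: the matrix $Q$ defined by $Qx=P(x\otimes\sigma)$ has a power $Q^m$ with all entries at least some $\theta>0$.

**(A2)** The LP solution $y^*$ is unique and *hyperbolic*: there is no nonzero $v\in L+iL$ with $Pv=\zeta Mv$ and $|\zeta|=1$.

For a non-degenerate RB with $x^*>0$, hyperbolicity says that $\Phi$ has no eigenvalue *on* the unit circle. Eigenvalues outside it are allowed. So are degeneracy and states with $x^*(s)=0$.

Strict complementarity [13] and uniqueness of $y^*$ give multipliers $\lambda$ and $\mu>0$ such that, whenever $\mathbf 1\cdot v=0$,
$$\ell(v):=-r\cdot v+\lambda\cdot(Mv-Pv)=\mu\cdot Dv.$$
This *rotated cost* satisfies
$$\ell=0\ \text{ on }L,\qquad 0\le\|Dv\|\le C\ell(v)\ \text{ on }T.\tag{1}$$

### The Gaussian problem

Let $\Sigma_{sa}$ be the covariance of the indicator vector of a sample from $p(\cdot|s,a)$. Put $\Sigma=\sum y^*(s,a)\Sigma_{sa}$, and let $W,W_1,W_2,\dots$ be i.i.d. $\mathcal N(0,\Sigma)$. Vectors in $\operatorname{ran}\Sigma$ sum to zero and are supported on $\operatorname{supp}x^*$. Hence $\operatorname{ran}\Sigma\subseteq Z\cap(-Z)$.

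A non-anticipating control is *admissible* if
$$z_0=0,\quad v_t\in T,\quad Mv_t=z_t,\quad z_{t+1}=Pv_t+W_{t+1},\quad \sup_t\mathbb E\|v_t\|<\infty.$$
Define
$$\gamma=\inf_{\text{admissible}}\ \limsup_n\frac1n\sum_{t<n}\mathbb E[-r\cdot v_t].$$

A *trajectory from $z$* is a deterministic sequence $v_t\in T$ with $Mv_0=z$, $Mv_{t+1}=Pv_t$ and $\sum_t\|v_t\|<\infty$. Let $U$ be the subspace of those $z$ that have a trajectory lying in $L$, and put $k=|S|-1-\dim U$. For a non-degenerate RB with $x^*>0$, $k$ is the number of unstable eigenvalues of $\Phi$.

The best rate uses one more condition.

**(A3)** $\operatorname{ran}\Sigma_{sa}\subseteq\operatorname{ran}\Sigma+U$ for all $(s,a)$.

This holds, for example, if $p(\cdot|s,a)$ has full support for a single pair with $y^*(s,a)>0$.

### The policy

A *plan* at $x\in\Delta$ is a sequence $y_0,\dots,y_{H-1}\in\mathcal Y$ with $My_0=x$ and $My_{t+1}=Py_t$. Given a continuous $g:Z\to\mathbb R$, we score plans by two criteria:
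$$J_1=\sum_{t<H}\ell(y_t-y^*)+K\|Py_{H-1}-x^*\|,$$
$$J_2=\ell(v)+g(Pv),\qquad\text{where }v=\sqrt N(y_0-y^*).$$
Let $F_H(x)$ be the minimum of $J_1$ over plans at $x$.

> **Policy $\Pi(g)$.** At state $x$, minimize $J_2$ over the plans with $J_1\le F_H(x)+\varepsilon$. Round $y_0$ and apply it.

**Theorem 1.** Assume (A1) and (A2). Put $e_N=1/N$ if (A3) holds, and $e_N=1/N+\sqrt\gamma\,N^{-3/4}$ otherwise.

**(a)** We have $0\le\gamma<\infty$ and
$$\frac\gamma{\sqrt N}-\frac CN\ \le\ R^{\rm LP}-R_N^*\ \le\ \frac\gamma{\sqrt N}+Ce_N.$$

**(b)** There are $H,K,\varepsilon$ and a convex function $g$ of $k$ linear coordinates, all independent of $N$, such that $\Pi(g)$ has optimality gap at most $Ce_N$.

**(c)** For every small $\eta>0$, one may replace $g$ by a maximum of $O(\eta^{-k})$ affine functions, derived from $O(\eta^{-1}\log\eta^{-1})$ steps of value iteration for the Gaussian problem. The gap is then at most $C(\eta/\sqrt N+e_N)$. Each decision takes two linear programs whose size, for fixed $\eta$, is independent of $N$.

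**(d)** $\gamma=0$ if and only if $\operatorname{ran}\Sigma\subseteq U$. Thus $R^{\rm LP}-R_N^*$ is $O(1/N)$ in that case and $\Theta(1/\sqrt N)$ otherwise.

**Corollary 2.** Fix $S$ and $\alpha$. For Lebesgue-almost every restless bandit $(p,r)$,
$$R_N^*=R^{\rm LP}-\gamma/\sqrt N+O(1/N),$$
and $\Pi(g)$ has optimality gap $O(1/N)$. The same holds for every RB with $p>0$ that satisfies (A2). Such an RB has $\gamma=0$ exactly when it is non-degenerate and locally stable.

**What is new.** To my knowledge, these are the first general average-reward gaps of order $o(1/\sqrt N)$ for unstable or degenerate instances. They also give the first identification of the constant behind the lower bound of [8]. Section 8 shows that both error orders in (a) are attained.

**Scope.** Instances violating (A1) or (A2) are not covered. For stable non-degenerate RBs, the exponential bound of [8] remains stronger. Part (c) counts exact iterations on functions of $k$ variables and makes no claim of running time polynomial in $k$.

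**Method.** Eichfelder, Grüne, Krügel and Schießl [1] showed that deterministic multiobjective MPC needs strict dissipativity, and a constraint, for only *one* criterion. That constraint forces convergence however the other criteria are optimized, and the first criterion's rotated cost controls their deviations.

We use both parts of this idea. The constraint on $J_1$ stabilizes the system globally, although $J_2$ is meaningful only near $x^*$. The rotated cost also bounds the error from freezing the noise covariance at $\Sigma$, under any policy. Non-strict dissipativity with the linear storage $\lambda$ was introduced for RBs in [6]. The idea of a Gaussian correction is from [10].

## 3. The first criterion is strictly dissipative

**Lemma 3.** There are $\kappa\in(0,1)$ and a 1-Lipschitz function $\Psi$ with $\Psi(0)=0$ such that
$$\ell(v)+\Psi(Pv)-\Psi(Mv)\ge\kappa\|v\|\qquad(v\in T).\tag{2}$$

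*Proof.* By (A2), the map $\mathcal A(\zeta)v=((\zeta M-P)v,\ Dv,\ \mathbf 1\cdot v)$ is injective for $|\zeta|=1$. Its left inverse $(\mathcal A^*\mathcal A)^{-1}\mathcal A^*$ is smooth on the circle, so its Fourier coefficients are absolutely summable.

A finitely supported sequence $(v_t)_{t\in\mathbb Z}$ in $T$ is the convolution of these coefficients with the sequence $(Mv_{t+1}-Pv_t,\ Dv_t,\ 0)$. By (1), for some $\kappa\in(0,1)$ and all such sequences,
$$\kappa\sum_t\|v_t\|\le\sum_t\big(\ell(v_t)+\|Mv_{t+1}-Pv_t\|\big).\tag{3}$$
Define
$$\Psi(z)=\inf\Big\{\|Mv_0-z\|+\sum_{t\ge0}\big(\ell(v_t)-\kappa\|v_t\|+\|Mv_{t+1}-Pv_t\|\big)\Big\},$$
over finitely supported $(v_t)_{t\ge0}$ in $T$. Extending by zero to negative times, (3) gives $\Psi(0)\ge0$, and the zero sequence gives equality. Hence $\Psi$ is finite and 1-Lipschitz. Prepending $v$ to a competitor for $\Psi(Pv)$ gives (2). ∎

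Call a trajectory *feasible* if $y^*+v_t\in\mathcal Y$ for all $t$. The next lemma is a quantitative form of Yan's "align and steer" construction [11].

**Lemma 4.** For every $x\in\Delta$ there is a feasible trajectory from $x-x^*$ with $\sum_t\|v_t\|\le C\|x-x^*\|$.

*Proof.* Let $\omega=\omega(x)\in[0,1]$ be minimal with $x\ge(1-\omega)x^*$. Then $\omega\le C\|x-x^*\|$, and $x=(1-\omega)x^*+\omega\tilde x$ for some $\tilde x\in\Delta$. For $t<m$ use
$$y_t=(1-\omega)y^*+\omega\,(Q^t\tilde x)\otimes\sigma\in\mathcal Y.$$
Then $\|y_t-y^*\|\le2\omega$, and the resulting state $x_m$ has $\omega(x_m)\le(1-\theta)\omega$. Repeat and sum the geometric series. ∎

Let $V(z)$ be the infimum of $\sum_t\ell(v_t)$ over trajectories from $z\in Z$. Let $F(x)$ be the infimum over feasible trajectories from $x-x^*$. By Lemma 4 and scaling, and by summing (2), we can fix $K$ so that
$$\Psi(z)+\kappa\|z\|\le V(z)\le K\|z\|,\qquad V(x-x^*)\le F(x)\le K\|x-x^*\|.\tag{4}$$
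This is the $K$ used in $J_1$. The function $V$ is nonnegative, positively homogeneous and subadditive, and it vanishes on $U$. From the definitions,
$$V(z)=\inf_{v\in T,\,Mv=z}\{\ell(v)+V(Pv)\},\qquad F(My)\le\ell(y-y^*)+F(Py)\quad(y\in\mathcal Y).\tag{5}$$

**Lemma 5.** $F\le F_H\le F+C/H$ on $\Delta$. In particular, $F$ is continuous.

*Proof.* The first inequality follows from (4) and (5).

For the second, take a feasible trajectory of cost at most $F(x)+1/H$. By (2), $\sum_t\|v_t\|\le C$, so $\|Mv_t\|\le C/H$ for some $t<H$. At that time switch to the trajectory of Lemma 4. The remaining running cost and the terminal penalty are both at most $C/H$.

Each $F_H$ is the value of a linear program as a function of its right-hand side, so it is continuous on $\Delta$. Hence so is the uniform limit $F$. ∎

## 4. Solving the Gaussian problem

For $f:Z\to\mathbb R$ put
$$g_f(z)=\mathbb Ef(z+W),\qquad \mathcal Bf(z)=\inf_{v\in T,\,Mv=z}\{\ell(v)+g_f(Pv)\}.$$
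Constant functions solve $\mathcal Bf=f$ whenever unstable modes can be ignored at no cost. We need a solution whose feedback is stabilizing, and we find it in an invariant class of functions.

Put $u_j=(Q^jx^*)\otimes\sigma-y^*\in T$ and $q_j=Mu_j$. Then $q_0=0$ and $Pu_j=q_{j+1}$. Hoffman's bound [14] gives $C_1\ge1$ with the following property: for $v\in T$ and $z'\in Z$, there is $v'\in T$ with $Mv'=z'$ and $\|v-v'\|\le C_1\|Mv-z'\|$.

For $0\le j\le m$ set
$$\delta_j=\theta C_1^{j-m},\qquad b_j=3K+3(m-j)\|\ell\|,$$
where $\|\ell\|$ is the operator norm. Also set $\Gamma=b_0/\delta_0$, $c_0=K\,\mathbb E\|W\|$ and $C_0=(\Gamma+1)c_0/\kappa$.

Let $\mathcal C$ be the convex set of convex functions $f:Z\to\mathbb R$ such that, for all $z,z',d\in Z$:

* **(C1)** $f(z+d)\le f(z)+V(d)$.
* **(C2)$_j$** $f(z'+\omega q_j)\le f(z)+b_j\omega$ whenever $\|z-z'\|\le\delta_j\omega$, for $0\le j\le m$.
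* **(C3)** $f(z)-f(0)\ge\Psi(z)-C_0$.

Let $\mathcal C_0=\{f\in\mathcal C:f(0)=0\}$. Condition (C2)$_0$ says that $f$ is $\Gamma$-Lipschitz. By (C1), $f$ is invariant under translation by $U$, so $f$ and $g_f$ depend on only $k$ linear coordinates.

**Lemma 6.** We have $V\in\mathcal C$ and $\mathcal B\mathcal C\subseteq\mathcal C$. There are $h\in\mathcal C_0$ and $\gamma_0\in\mathbb R$ with $\mathcal Bh=h+\gamma_0$.

*Proof.* Since $\mathcal B$ commutes with adding constants, take $f\in\mathcal C_0$. Jensen's inequality, (C3) and (2) give
$$\ell(v)+g_f(Pv)\ge\Psi(Mv)+\kappa\|v\|-C_0.\tag{6}$$
So $\mathcal Bf$ is finite and its infimum is attained. It is convex, as a partial minimum of a convex function. Taking $v=0$ gives $\mathcal Bf(0)\le c_0$.

*Condition (C1).* If $v,u\in T$ with $Mv=z$ and $Mu=d$, then
$$\mathcal Bf(z+d)\le\ell(v)+g_f(Pv)+\ell(u)+V(Pu).$$
Minimize over $v$ and $u$, and use (5).

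*Condition (C2)$_m$.* This follows from (C1) for any function. Indeed, $q_m(s)\ge\theta$ wherever $x^*(s)=0$. Thus $d=z'-z+\omega q_m$ lies in $Z$, and $\|d\|\le3\omega$.

*Condition (C2)$_j$ for $j<m$.* Given $v\in T$ with $Mv=z$, choose $v'\in T$ with $Mv'=z'$ and $\|v-v'\|\le\delta_{j+1}\omega$. At the state $z'+\omega q_j$ use the action $v'+\omega u_j$. By (C2)$_{j+1}$ for $f$,
$$\ell(v'+\omega u_j)+g_f(Pv'+\omega q_{j+1})\le\ell(v)+3\|\ell\|\omega+g_f(Pv)+b_{j+1}\omega.$$
Minimize over $v$.

*Condition (C3).* For $\|z\|\ge c_0/\kappa$, use (6) and $\mathcal Bf(0)\le c_0$. For smaller $z$, use that $\mathcal Bf-\Psi$ is $(\Gamma+1)$-Lipschitz.

The function $V$ satisfies (C1) by subadditivity and (C3) by (4). It satisfies (C2)$_j$ by descending induction on $j$, using (5) and the argument above with $W=0$.

Thus $\mathcal C_0$ is nonempty and convex. By Arzelà–Ascoli it is compact for locally uniform convergence. By (6) and $\mathcal Bf(z)\le c_0+K\|z\|$, all minimizers satisfy $\|v\|\le C(1+\|z\|)$, uniformly in $f\in\mathcal C_0$. The map $f\mapsto g_f$ is continuous on this equi-Lipschitz family. Hence $f\mapsto\mathcal Bf-\mathcal Bf(0)$ is a continuous self-map of $\mathcal C_0$. The Schauder–Tychonoff theorem gives a fixed point $h$. ∎

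For $0\le\eta\le1$, call $f\in\mathcal C_0$ an *$\eta$-certificate* if $\mathcal Bf\le f+\gamma_0+\eta$. Thus $h$ is a 0-certificate. Let $v_f(z)$ be the minimizer in $\mathcal Bf(z)$ of least Euclidean norm, which is a Borel function of $z$.

For a certificate $f$ and $v=v_f(z)$, Jensen's inequality gives
$$\ell(v)+f(Pv)\le f(z)+C.\tag{7}$$
Put $\Lambda_f=f-\Psi+C_0$, so that $0\le\Lambda_f(z)\le C(1+\|z\|)$. Combining (7) with (2) gives $\Lambda_f(Pv)\le\Lambda_f(z)-\kappa\|v\|+C$. Since $\|z\|\le\|v\|$, there is $\rho\in(0,1)$ such that, uniformly over certificates,
$$\kappa\|v_f(z)\|\le\Lambda_f(z)+C,\qquad \Lambda_f(Pv_f(z))\le\rho\Lambda_f(z)+C.\tag{8}$$

**Lemma 7.** $\gamma=\gamma_0\ge0$, and the feedback $v_h$ is admissible and optimal.

*Proof.* Admissibility follows from (8), because $\Lambda_h$ is Lipschitz. Every admissible control satisfies
$$\mathbb E\ell(v_t)\ge\gamma_0+\mathbb Eh(z_t)-\mathbb Eh(z_{t+1}),\tag{9}$$
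with equality for $v_h$. Also $\mathbb E\ell(v_t)=\mathbb E[-r\cdot v_t]+\lambda\cdot\mathbb E(z_t-z_{t+1})$. Average over $t$. The boundary terms stay bounded, and $\ell\ge0$ on $T$. ∎

## 5. The constraint on the first criterion

We show that the constraint on $J_1$ stabilizes the system, and that near $x^*$ it never excludes the Gaussian action.

**Lemma 8.** There is $\delta>0$ such that the following holds for large $N$ and every certificate $f$. If $x\in\Delta$, $\|x-x^*\|\le\delta$ and $z=\sqrt N(x-x^*)$, then $y=y^*+v_f(z)/\sqrt N$ lies in $\mathcal Y$, and
$$\ell(y-y^*)+F(Py)\le F(x)+C\log N/\sqrt N.$$

*Proof.* Run the feedback without noise: $z_0=z$, $v_t=v_f(z_t)$, $z_{t+1}=Pv_t$. By (8), $\|v_t\|\le C(1+\rho^t\|z\|)$. For small $\delta$ and large $N$, every $y^*+v_t/\sqrt N$ therefore lies in $\mathcal Y$.

With $n=\lceil\log N/\log(1/\rho)\rceil$ we have $\|z_n\|\le C$. By (4), (5) and (7),
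$$\sqrt N\big[\ell(y-y^*)+F(Py)\big]\le\sum_{t<n}\ell(v_t)+K\|z_n\|\le f(z)+Cn.$$
Finally, $f(z)\le V(z)\le\sqrt NF(x)$ by (C1) and (4). ∎

We now fix the remaining parameters. Put $\beta=\kappa/(K+1)$ and $\varepsilon=\beta\kappa\delta/6$. By Lemma 5, choose $H\ge2$ with $F_{H-1},F_H\le F+\varepsilon/2$.

Continue the action $y$ of Lemma 8 by a plan attaining $F_{H-1}(Py)$. For large $N$ the result has $J_1\le F(x)+\varepsilon\le F_H(x)+\varepsilon$. Therefore:
$$\text{if }\|x-x^*\|\le\delta,\text{ some plan allowed by the policy starts with }y^*+v_f(z)/\sqrt N.\tag{10}$$

**Lemma 9.** There is a constant $n_0$ such that, under $\Pi(g)$ with any $g$,
$$\mathbb P(\|X_t-x^*\|>\delta)\le Ce^{-cN}\qquad(t\ge n_0).$$

*Proof.* Put $\Lambda(x)=F(x)-\Psi(x-x^*)$. By (4),
$$\kappa\|x-x^*\|\le\Lambda(x)\le(K+1)\|x-x^*\|.$$
Every allowed plan satisfies $\ell(y_0-y^*)+F(Py_0)\le J_1\le F(x)+2\varepsilon$. With (2), this gives
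$$\Lambda(Py_0)\le(1-\beta)\Lambda(x)+2\varepsilon.$$
The function $\Lambda$ is uniformly continuous by Lemma 5. By Hoeffding's inequality and the rounding bound,
$$\Lambda(X_{t+1})\le(1-\beta)\Lambda(X_t)+3\varepsilon$$
except with conditional probability at most $Ce^{-cN}$.

Choose $n_0$ with $2(K+1)(1-\beta)^{n_0}\le\kappa\delta/2$. If no exception occurs in the $n_0$ steps before $t$, then $\Lambda(X_t)\le\kappa\delta/2+3\varepsilon/\beta=\kappa\delta$. A union bound finishes the proof. ∎

## 6. Proof of Theorem 1(a) and (b)

In the $N$-arm system write $z_t=\sqrt N(X_t-x^*)\in Z$ and $v_t=\sqrt N(Y_t-y^*)\in T$. Let $\mathbb E_t$ denote expectation given the history up to and including the action at time $t$.

We use the following consequence of Bonis [12, Theorem 1]. Fix a centered law on $\mathbb R^d$ with finite fourth moment. A sum of $n$ independent samples from it is within Wasserstein distance $W_2\le C$ of the centered Gaussian with the same covariance, uniformly in $n$. Singular covariances are handled by restricting to their range.

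**Lemma 10.** For every policy and every $f\in\mathcal C$,
$$-C\frac{1+\|v_t\|}{\sqrt N}\le\mathbb E_tf(z_{t+1})-g_f(Pv_t)\le C\frac{1+\|v_t\|}{\sqrt N}+C\frac{\sqrt{\ell(v_t)}}{N^{1/4}}.$$
Under (A3) the last term can be omitted.

*Proof.* Write $z_{t+1}=Pv_t+\xi+\xi'$. Here $\xi$ is the centered, scaled transition noise of the arms whose state–action pair lies in $\operatorname{supp}y^*$, and $\xi'$ is that of the other arms. They are conditionally independent. Since $\xi\in\operatorname{ran}\Sigma$, we have $Pv_t+\xi'\in Z$.

Let $G_{sa}\sim\mathcal N(0,\Sigma_{sa})$ be independent. Apply Bonis's bound to each pair in $\operatorname{supp}y^*$. This couples $\xi$, within $C/\sqrt N$ in mean, to
$$\sum_{(s,a)\in\operatorname{supp}y^*}\sqrt{Y_t(s,a)}\,G_{sa}.$$
For these pairs, $|\sqrt{Y_t(s,a)}-\sqrt{y^*(s,a)}|\le C\|v_t\|/\sqrt N$. Also $\sum\sqrt{y^*(s,a)}\,G_{sa}$ has the law of $W$. As $f$ is Lipschitz,
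$$\big|\mathbb E_tf(z_{t+1})-\mathbb E_tg_f(Pv_t+\xi')\big|\le C(1+\|v_t\|)/\sqrt N.$$

By (1), the fraction of arms outside $\operatorname{supp}y^*$ is at most $C\ell(v_t)/\sqrt N$. Hence $\mathbb E_t\|\xi'\|^2\le C\ell(v_t)/\sqrt N$. Convexity and the Lipschitz bound give
$$0\le\mathbb E_tg_f(Pv_t+\xi')-g_f(Pv_t)\le CN^{-1/4}\sqrt{\ell(v_t)}.$$

Now assume (A3). Since $g_f$ is $U$-invariant, we may replace $\xi'$ by its image under a fixed linear map into $\operatorname{ran}\Sigma$. On $Pv_t+\operatorname{ran}\Sigma$, the function $g_f$ is the convolution of a $\Gamma$-Lipschitz function with a non-degenerate Gaussian density. Its Hessian there is bounded by $C$. Since $\xi'$ is centered, Taylor's formula improves the last upper bound to $C\,\mathbb E_t\|\xi'\|^2\le C\|v_t\|/\sqrt N$. ∎

For any policy, put
$$a_n=\frac1n\sum_{t<n}\mathbb E\ell(v_t),\qquad d_n=\frac1n\sum_{t<n}\mathbb E\|v_t\|.$$
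Below, $o(1)$ refers to $n\to\infty$ with $N$ fixed. Since $\|v_t\|\le2\sqrt N$, all telescoping terms vanish in this limit. From $\mathbb E_tz_{t+1}=Pv_t$ we get
$$\sqrt N\Big(R^{\rm LP}-\frac1n\sum_{t<n}\mathbb E[r\cdot Y_t]\Big)=a_n+o(1).\tag{11}$$
Also $\mathbb E_t\|z_{t+1}-Pv_t\|\le C$. Averaging (2) therefore gives
$$d_n\le C(1+a_n)+o(1).\tag{12}$$

**A bound for every policy.** The equation $\mathcal Bh=h+\gamma$ and Lemma 10 give
$$\ell(v_t)\ge\gamma+h(z_t)-\mathbb E_th(z_{t+1})-C(1+\|v_t\|)/\sqrt N.$$
Averaging and using (12), we obtain $a_n\ge\gamma-C(1+a_n)/\sqrt N-o(1)$. Hence
$$\liminf_na_n\ge\gamma-C/\sqrt N.\tag{13}$$

**The bound for $\Pi(g)$.** Let $f$ be an $\eta$-certificate, and let $g$ be continuous with
$$|g(z)-g_f(z)|\le\eta(1+\|z\|)\qquad(z\in Z).\tag{14}$$
Suppose $\|X_t-x^*\|\le\delta$. By (10), the chosen plan has $J_2\le\ell(v_f(z_t))+g(Pv_f(z_t))$. Rounding changes the scaled action by at most $C/\sqrt N$. Moreover, $\|v_f(z_t)\|\le C(1+\|z_t\|)\le C(1+\|v_t\|)$. Therefore
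$$\ell(v_t)+g_f(Pv_t)-f(z_t)\le\gamma+C(\eta+N^{-1/2})(1+\|v_t\|).$$
If $\|X_t-x^*\|>\delta$, the left side is still at most $C\sqrt N$. By Lemma 9, this event contributes at most $C\sqrt Ne^{-cN}$ in expectation.

Let $\bar a=\limsup_na_n$, which is finite. Average over $t$ and apply Lemma 10, (12) and concavity of the square root:
$$\bar a\le\gamma+C(\eta+N^{-1/2})(1+\bar a)+CN^{-1/4}\sqrt{\bar a}.$$
The last term is absent under (A3). For small $\eta$ and large $N$, absorbing terms gives $\bar a\le C(\gamma+\eta+N^{-1/2})$. Substituting this back yields
$$\bar a\le\gamma+C\eta+C\sqrt N\,e_N.\tag{15}$$

By (11), (13) and (15), the optimality gap of $\Pi(g)$ is at most $C(\eta/\sqrt N+e_N)$. Taking $f=h$, $g=g_h$ and $\eta=0$ in these three relations proves (a) and (b). ∎

## 7. The remaining proofs

### Theorem 1(c)

By Section 6, it suffices to construct an $\eta$-certificate and a polyhedral $g$ satisfying (14).

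For $0<\tau\le\frac12$, iterate
$$f_0=V,\qquad f_{n+1}=\tau V+(1-\tau)\mathcal Bf_n.$$
By Lemma 6, every $f_n$ lies in $\mathcal C$. We have $V\le\mathcal BV\le V+c_0$, and $\mathcal B$ is non-expansive in the supremum distance. So $\sup|f_{n+1}-f_n|\le c_0(1-\tau)^{n+1}$. Using (C1),
$$(1-\tau)(\mathcal Bf_n-f_n)=f_{n+1}-f_n+\tau(f_n-V)\le c_0(1-\tau)^{n+1}+\tau f_n(0).$$

To bound $f_n(0)$, unroll the recursion along the Gaussian process driven by $v_h$. Along it, $\mathbb EV(z_t)$ and $\mathbb Eh(z_t)$ are bounded, and (9) is an equality. Summation by parts gives
$$f_n(0)\le C+\sum_{t<n}(1-\tau)^{t+1}\mathbb E\ell(v_t)\le C+(1-\tau)\gamma/\tau.$$
Thus $\mathcal Bf_n-f_n\le\gamma+C\tau+c_0(1-\tau)^n$. With $\tau=c\eta$ and $n=O(\eta^{-1}\log\eta^{-1})$, the function $f=f_n-f_n(0)$ is an $\eta$-certificate.

Extend $g_f$ to all sum-zero vectors by $z\mapsto\inf_{z'\in Z}\{g_f(z')+\Gamma\|z-z'\|\}$. The extension is convex, $\Gamma$-Lipschitz and $U$-invariant. It is the supremum of its affine minorants, whose slopes lie in a bounded subset of a $k$-dimensional space.

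Divide these slopes into $O(\eta^{-k})$ cells of diameter at most $\eta$ in the dual norm. From each cell choose a minorant whose intercept is within $\eta$ of the supremum for that cell. The maximum of the chosen minorants satisfies (14). ∎

### Theorem 1(d)

If $\operatorname{ran}\Sigma\subseteq U$, then $0\le\gamma=\mathcal Bh(0)\le\mathbb Eh(W)=0$.

Conversely, suppose $\gamma=0$, and run the Gaussian process under $v_h$. By (1) and equality in (9), the time average of $\mathbb E\|Dv_t\|$ tends to 0. Fix a vector $w$ with $\Sigma w\ne0$, and put $\phi_t=\operatorname{sign}(w\cdot W_t)$. Along a diagonal subsequence of $n$, all the limits
$$\bar v_j=\lim_n\frac1n\sum_{t=1}^n\mathbb E[\phi_tv_{t+j}],\qquad j\ge0,$$
exist. They are uniformly bounded and lie in $L$.

The variable $\phi_t$ is centered and independent of $v_{t-1}$ and of later noise. Hence $M\bar v_{j+1}=P\bar v_j$, and $M\bar v_0=\mathbb E[W\operatorname{sign}(w\cdot W)]$ is a positive multiple of $\Sigma w$. Summing (2), with $\ell=0$ on $L$, gives
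$$\kappa\sum_{j<n}\|\bar v_j\|\le\Psi(M\bar v_n)-\Psi(M\bar v_0)\le C.$$
So $(\bar v_j)$ is a trajectory in $L$, and $\Sigma w\in U$. The stated rates follow from (a). ∎

### Corollary 2

Let $p>0$ and let $y^*$ be unique. Then (A1) holds and $x^*>0$. Also $\operatorname{ran}\Sigma$ is the whole sum-zero space, so (A3) holds.

The vertex $y^*$ has at most $|S|+1$ positive entries, so at most one state uses both actions. The space $L$ consists of the vectors supported on $\operatorname{supp}y^*$ with $\sum_sv(s,0)=\sum_sv(s,1)=0$. Consequently $M$ is injective on $L$.

Assume (A2). In the degenerate case, $\dim U\le\dim L=|S|-2$, so $\gamma>0$ by (d). In the non-degenerate case, $M$ maps $L$ bijectively onto the sum-zero space, and $\Phi=P(M|_L)^{-1}$. Then $U$ is the stable subspace of $\Phi$, so $\gamma=0$ exactly when $\Phi$ is stable.

It remains to show that (A2) holds almost everywhere. For each $p$, the LP solution is unique for almost every $r$. There are finitely many possible spaces $L$. For each nonzero one, fix a left inverse $M^+$ of $M|_L$ and put $\Theta=M^+P|_L$.

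If hyperbolicity fails, the real matrix $\Theta$ has eigenvalues $\zeta,\bar\zeta$ with product 1. Then $\det(\Theta\otimes\Theta-I)=0$. This determinant is a polynomial in $p$. It is not identically zero, because $\Theta=0$ when all the distributions $p(\cdot|s,a)$ coincide. Its zero set is therefore null. ∎

## 8. Examples

**An unstable bandit.** Let $S=\{+,0,-\}$ and $\alpha=\frac12$. With probability $\frac14$ the next state is uniform. Otherwise it is $+$ after the pairs $(+,0),(0,1),(-,0)$, and $-$ after the other three pairs. The reward is $-1$ at $(+,0)$ and $(-,1)$, and zero elsewhere.

The LP has the unique solution
$$y^*(+,1)=y^*(-,0)=\tfrac{11}{24},\qquad y^*(0,0)=y^*(0,1)=\tfrac1{24}.$$
The eigenvalues of $\Phi$ are $0$ and $-\frac32$. Hence $k=1$ and $\gamma>0$, both here and for all nearby instances. On this open set the previous guarantee was $O(1/\sqrt N)$, and Theorem 1 gives $O(1/N)$.

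In the coordinates $d=z(+)-z(-)$ and $u=v(+,0)-v(-,1)$, the Gaussian problem is
$$d_{t+1}=-\tfrac32d_t+3u_t+\mathcal N(0,\tfrac{17}{48}),\qquad\text{with cost }|u_t|.$$
The optimal action minimizes $|u|$ plus a convex function of $-\frac32d+3u$. It is therefore a threshold rule: follow the priority policy while $d$ lies in an interval, and override it only outside that interval.

**The error $1/N$ in (a) is attained.** Take one state, two actions, reward $a$, and the constraint that at most $N/2$ arms are active. Then (A1)–(A3) hold and $\gamma=0$. For odd $N$, $R^{\rm LP}-R_N^*=1/(2N)$.

**Without (A3), the error $N^{-3/4}$ in (a) is attained.** A state is a colour, red or blue, together with a bit $i$. An action is a pair $(w,u)\in\{0,1\}^2$, with reward $w+ui$. At most $N/2$ arms of each colour may take $w=1$, and at most $N/2$ arms may take $u=1$. The bit is resampled fairly at each step. The colour is kept, except that it is resampled fairly when $i=1$ and $u=0$.

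Condition (A1) holds. The unique LP solution is uniform on states and plays $w=1$, $u=i$, so $R^{\rm LP}=\frac32$. On $L$ the map $P$ vanishes and $M$ is injective, so (A2) holds.

In the Gaussian problem, let all arms take $w=1$. Leave unserved ($u=0$) only the excess of bit-1 arms, split equally between the colours, and the bit-0 arms. Then $Pv_t=0$, and the cost is the negative part of an $\mathcal N(0,\frac14)$ variable. Hence $\gamma\le1/\sqrt{8\pi}$.

In the $N$-arm system, let $n_{\rm red}$ and $n_1$ count the red arms and the bit-1 arms. The total reward in a step is at most
$$\tfrac32N-|n_{\rm red}-N/2|-(N/2-n_1)^+.$$
After the first step, $n_1$ is binomial, so the last term has mean $\sqrt{N/(8\pi)}+O(1)$.

Under any policy, at least $(n_1-N/2)^+$ colours are resampled. This number exceeds $\sqrt N$ with probability bounded below. A sum of $j$ fair bits has mean absolute deviation at least $c\sqrt j$ from every constant. So at the next step $\mathbb E|n_{\rm red}-N/2|\ge cN^{1/4}$. For large $N$, therefore,
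$$R^{\rm LP}-R_N^*\ge\gamma/\sqrt N+cN^{-3/4}.$$
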